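\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\irr}{\operatorname{irr}}

\begin{document}

\title[A cubic equation for a product of two elliptic curves]
{Degree of irrationality of a product of two elliptic curves
via one cubic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lee and of
Huang--Jiang--Yang that every product of two complex elliptic curves has
degree of irrationality \(3\). Write each curve in Weierstrass form, with
a flex at the origin and horizontal tangent there. The quotient of the
two equations is linear over the field generated by the ratios of
corresponding coordinates. Hence the function field of the product is
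obtained from this field by adjoining one root of a cubic. The lower
bound is classical, and a short proof is included.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree of irrationality} \(\irr(X)\) of an irreducible complex
projective variety \(X\) of dimension \(n\) is the least degree of a
dominant rational map \(X\dashrightarrow\mathbb P^n\). In terms of
function fields,
\[
  \irr(X)=\min_{t_1,\dots,t_n\in\mathbb C(X)}
  \bigl[\mathbb C(X):\mathbb C(t_1,\dots,t_n)\bigr].
\]
Algebraic independence of the \(t_i\) need not be imposed here, since it
holds whenever the degree is finite.

Yoshihara \cite{Yosh} found special products of two elliptic curves with
degree of irrationality \(3\). For non-isogenous factors the value was
expected to be \(4\); see \cite[Questions~1.4]{Mar}. This was disproved
by Lee \cite[Theorem~1.1]{Lee} and, independently, by Huang, Jiang, and
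Yang \cite{HJY}, who obtained the following result.

\begin{Thm}\label{main}
If \(E\) and \(F\) are complex elliptic curves, then
\(\irr(E\times F)=3\).
\end{Thm}

The proofs of the upper bound in \cite{Lee} and
\cite[Proposition~4.1]{HJY} follow the same plan. They embed \(E\) and
\(F\) as plane cubics with oppositely oriented tangential triangles and
write down a net of curves of self-intersection \(18\) on \(E\times F\).
They then find its six base points, compute the base ideal at each, blow
up, and check that the moving part has self-intersection \(3\).

Our proof replaces these steps by a division and a substitution. We write
the curves as
\begin{equation}\label{models}
  E:\ x^3=y(y+ax+b),\qquad F:\ z^3=w(w+cz+d),\qquad bd\neq0,
\end{equation}
and set \(s=z/x\), \(t=w/y\). Dividing the second equation by the first
gives
\begin{equation}\label{line}
  s^3(y+ax+b)=t(ty+csx+d),
\end{equation}
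which is linear in \(x\) and \(y\). Thus fixing \(s\) and \(t\) confines
the point \((x,y)\) of the cubic \(E\) to a line, and this leaves three
possibilities.

The form \eqref{models} is classical: up to scaling it is Deuring's
normal form \cite[Appendix~A]{Sil}. The lower bound is a special case of
a theorem of Alzati and Pirola \cite{AP}, and we prove it by the usual
method of holomorphic forms. The map \((s,t)\) agrees with Lee's up to a
Cremona transformation (Remark~\ref{compare}), so our contribution is the
proof and not the map. The closest earlier idea is in the proof of
\cite[Proposition~2.2]{Lee}. There, for one pair of curves and after
computing the degree, Lee studies the branch divisor by identifying the
fibers with line sections of an auxiliary cubic. In the coordinates
\eqref{models} this collinearity is immediate for every pair, and it
makes the intersection-theoretic computation unnecessary.

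Section~2 carries out the calculation for one non-isogenous pair.
Section~3 contains the whole proof of Theorem~\ref{main} and can be read
on its own.

\section{Example}

Consider the elliptic curves
\[
  E:\ x^3=y(y+1),\qquad F:\ z^3=w(w+z+1),
\]
whose \(j\)-invariants are \(0\) and \(23^3/26\). The first has complex
multiplication. The second does not, because its \(j\)-invariant is not
an algebraic integer. So the curves are not isogenous.

\begin{Prop}
For these curves, \(\mathbb C(E\times F)\) has degree at most \(3\) over
the subfield generated by \(s=z/x\) and \(t=w/y\).
\end{Prop}

\begin{proof}
The quotient of the two equations is \(s^3(y+1)=t(ty+sx+1)\), that is,
\[
  stx=(s^3-t^2)y+s^3-t.
\]
Hence \(x\), \(z=sx\), and \(w=ty\) all lie in \(\mathbb C(s,t,y)\).
Cubing gives
\[
  s^3t^3\,y(y+1)=\bigl((s^3-t^2)y+s^3-t\bigr)^3.
\]
This is an equation of degree at most \(3\) for \(y\) over
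\(\mathbb C(s,t)\). It is nontrivial because a quadratic polynomial is
not a cube.
\end{proof}

\section{Proof of the theorem}

We begin with the known lower bound; compare \cite{AP} and
\cite[Proposition~3.1]{Lee}.

\begin{Prop}\label{lower}
For complex elliptic curves \(E\) and \(F\), every dominant rational map
\(f\colon E\times F\dashrightarrow\mathbb P^2\) has degree at least
\(3\).
\end{Prop}

\begin{proof}
If \(\deg f\le2\), then \(\mathbb C(\mathbb P^2)\) is the fixed field of
an automorphism \(\sigma\) of \(\mathbb C(E\times F)\) with
\(\sigma^2=1\). Holomorphic forms are birational invariants of smooth
projective varieties, so \(\sigma\) acts on them.

We recall why an invariant holomorphic form of positive degree must
vanish. Being invariant, it equals \(f^*\theta\) for a rational form
\(\theta\) on \(\mathbb P^2\). Resolve \(f\) to a morphism. Above a
general point of any curve in \(\mathbb P^2\), it is given in suitable
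local coordinates by \((u,v)\mapsto(u^e,v)\). A pole of \(\theta\) of
order \(k\ge1\) along that curve would therefore give a pole of
\(f^*\theta\) of order at least \(ek-(e-1)\ge1\). So \(\theta\) is
holomorphic on \(\mathbb P^2\), and hence zero.

For each holomorphic one-form \(\omega\), the form
\(\omega+\sigma^*\omega\) is invariant, so \(\sigma^*\omega=-\omega\).
Let \(\omega_E\) and \(\omega_F\) be the pullbacks of nonzero holomorphic
one-forms on the two factors. Then \(\omega_E\wedge\omega_F\) is
invariant and nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first recall how to obtain the equations \eqref{models}. Write \(E\)
as \(\eta^2=g(\xi)\) with \(g\) a monic cubic. Choose a point
\((\xi_0,\eta_0)\) of order three and put \(x=\xi-\xi_0\). This point
does not have order two, so \(\eta_0\ne0\) and its tangent line has the
form \(\eta=mx+\eta_0\). It is a flex, so
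\(g(\xi)-(mx+\eta_0)^2=x^3\). Setting \(y=\eta-mx-\eta_0\), we get
\[
  x^3=\eta^2-(mx+\eta_0)^2=y(y+2mx+2\eta_0),
\]
as required. The same applies to \(F\).

Now let \(s=z/x\), \(t=w/y\), and \(K=\mathbb C(s,t)\), so that
\(\mathbb C(E\times F)=K(x,y)\). Dividing the equations \eqref{models}
gives \eqref{line}, that is,
\[
  (s^3-t^2)\,y=(cst-as^3)\,x+dt-bs^3.
\]
Here \(s^3\ne t^2\). Otherwise the function \(x^3/y^2\) on \(E\) would
equal the function \(z^3/w^2\) on \(F\) and so would be constant, whereas
\(x^3/y^2=1+(ax+b)/y\) has a pole at \((0,0)\). Thus
\(y=\alpha x+\beta\) with \(\alpha,\beta\in K\), and
\(\mathbb C(E\times F)=K(x)\). The equation of \(E\) becomes
\[
  x^3=(\alpha x+\beta)\bigl((\alpha+a)x+\beta+b\bigr),
\]
a monic cubic equation for \(x\) over \(K\). Therefore
\([\mathbb C(E\times F):K]\le3\).

In particular \(K\) has transcendence degree two, so
\([1:s:t]\colon E\times F\dashrightarrow\mathbb P^2\) is dominant of
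degree at most \(3\). Together with Proposition~\ref{lower}, this gives
\(\irr(E\times F)=3\).
\end{proof}

\begin{Rmk}\label{compare}
Lee \cite{Lee} uses the map \([x_0z_0:x_1z_1:x_2z_2]\) on the product of
the cubics
\begin{align*}
  x_0^2x_1+x_1^2x_2+x_2^2x_0+\lambda x_0x_1x_2&=0,\\
  z_0^2z_2+z_2^2z_1+z_1^2z_0+\mu z_0z_1z_2&=0.
\end{align*}
The birational substitutions
\[
  (x,y)=\Bigl(-\frac{x_0}{x_1},\ \frac{x_0^2}{x_1x_2}\Bigr),\qquad
  (z,w)=\Bigl(-\frac{z_1}{z_0},\ \frac{z_1z_2}{z_0^2}\Bigr)
\]
turn these cubics into \eqref{models} with
\((a,b,c,d)=(-\lambda,1,-\mu,1)\), and turn his map into \([1:s:t/s]\).
The two maps thus define the same subfield \(K\), and the argument above
also computes the degree of Lee's map.
\end{Rmk}

\end{document}
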